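# Coloring arrangements: the sharp exponent for pseudolines and a golden-ratio bound for lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose et al. asked how many colors are needed to color a simple arrangement of $n$ lines so that no cell is monochromatic. For both lines and pseudolines, the worst case was known to lie between $n^{1/5-o(1)}$ and $O(\sqrt{n/\log n})$. We prove that for pseudolines it is $n^{1/2-o(1)}$. We also show that the pseudoline version of Erdős's general-position problem has answer $n^{1/2+o(1)}$. For straight lines we raise the lower bound on the number of colors to $n^{(3-\sqrt5)/2-o(1)}=n^{0.381\ldots}$.

## 1. Introduction

An arrangement of pseudolines is a finite family of graphs of continuous functions $\mathbb R\to\mathbb R$, any two of which meet exactly once and cross there. An arrangement of lines or pseudolines is *simple* if every two members cross and no three are concurrent. A subset $S$ is *independent* if no cell is bounded only by members of $S$. Let $\alpha(n)$ be the least independence number of a simple arrangement of $n$ lines. Let $\chi(n)$ be the largest number of colors that such an arrangement needs in order to have no monochromatic cell. Define $\alpha_{\rm ps}(n)$ and $\chi_{\rm ps}(n)$ in the same way for pseudolines. Clearly $\chi(n)\ge n/\alpha(n)$ and $\chi_{\rm ps}(n)\ge n/\alpha_{\rm ps}(n)$.

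### Previous results

Bose, Cardinal, Collette, Hurtado, Korman, Langerman and Taslakian [4] proved $\Omega(\log n/\log\log n)\le\chi(n)\le O(\sqrt n)$. They singled out closing this gap as their main open problem. Ackerman, Pach, Pinchasi, Radoičić and Tóth [1] improved the upper bound. Their proof also applies to pseudolines (see [2]) and gives
$$\alpha(n)\ge\alpha_{\rm ps}(n)=\Omega\big(\sqrt{n\log n}\big),\qquad \chi(n)\le\chi_{\rm ps}(n)=O\big(\sqrt{n/\log n}\big).\tag{1}$$

They also linked the question to a problem of Erdős: among $n$ points with no four collinear, how many can always be chosen with no three collinear? Füredi [6] proved the lower bound $\Omega(\sqrt{n\log n})$. Balogh and Solymosi [3] proved the upper bound $n^{5/6+o(1)}$, which yields $\chi(n)\ge n^{1/6-o(1)}$.

Recently Roche-Newton [10] constructed $n$ lines, some parallel but no four concurrent, among which any $n^{4/5+o(1)}$ include three concurrent ones. A small generic perturbation turns triple points into triangular cells, so
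$$\alpha(n)\le n^{4/5+o(1)},\qquad \chi(n)\ge n^{1/5-o(1)}.$$
To my knowledge these were the best bounds, even for pseudolines.

### New results

**Theorem 1.** *For every $\varepsilon>0$ and all large $n$, there is an arrangement of $n$ pseudolines, no four concurrent, in which every set of at least $n^{1/2+\varepsilon}$ pseudolines contains three concurrent ones. Consequently,*
$$\alpha_{\rm ps}(n)=n^{1/2+o(1)},\qquad \chi_{\rm ps}(n)=n^{1/2-o(1)}.$$

The consequence follows by perturbing each triple point into a small triangular cell and using (1).

The exponent in the first assertion is also optimal. If no four pseudolines are concurrent and a maximal subset without a concurrent triple has size $m$, then $n\le m+\binom m2$. Thus Theorem 1 determines the exponent in the dual, pseudoline form of Erdős's problem. It also shows that any power improvement of Füredi's bound, or of (1) for lines, must use straightness.

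**Theorem 2.** *Let $\beta=(\sqrt5-1)/2=0.618\ldots$. For every $\varepsilon>0$ and all large $n$, there is a simple arrangement of $n$ straight lines in which every set of at least $n^{\beta+\varepsilon}$ lines contains the three sides of a bounded triangular cell. Consequently,*
$$\alpha(n)\le n^{\beta+o(1)},\qquad \chi(n)\ge n^{(3-\sqrt5)/2-o(1)}.$$

For straight lines a gap remains between the exponents $0.381\ldots$ and $1/2$. We also do not improve the exponent $5/6$ in Erdős's original problem about points.

### Method

The constructions in [3, 10] use exact concurrences and must eliminate all concurrent quadruples. We instead sample lines from a continuous distribution and look directly for small triangles.

Keller [7] used uniformly random thin strips to bound Hadwiger–Debrunner numbers. She showed that among $n$ such strips of width about $1/n$, any $\sqrt n\log^3n$ include three with a common point. Near-concurrence does not suffice for our problem, because three nearly concurrent lines may form a long triangle crossed by many other lines.

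Section 2 reduces the problem to a statement about measures on lines, and Section 3 finds uncrossed triangles for such measures. The remaining difficulty is a measure concentrated on clusters of nearly equal lines. For pseudolines we handle it by rerouting (Section 4). For straight lines we build a smaller copy of the construction into each cluster (Section 5).

### Conventions

We fix $0<\varepsilon<1/10$, take $n$ large, and put $L=\log n$. Implied constants, and positive constants $c$, depend only on $\varepsilon$ and other fixed parameters. It suffices to prove both theorems with $2\varepsilon$ in place of $\varepsilon$.

A point $z=(a_z,b_z)$ of $\Omega=[0,1)^2$ is identified with the line $z(x)=a_zx+b_z$, and $|z-p|$ denotes Euclidean distance in $\Omega$. Nonparallel lines $p,q$ cross at abscissa $x(p,q)$. For $p,q\in\Omega$,
$$|x(p,q)|\le 1/|a_p-a_q|.\tag{2}$$
All measures on $\Omega$ are finite and absolutely continuous, so random samples are almost surely simple arrangements. We write $|\lambda|=\lambda(\Omega)$. Triangles are closed and nondegenerate.

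## 2. From measures to random arrangements

A *triple system* $H$ is a symmetric Borel set of triples of distinct points of $\Omega$. A set or tuple is *$H$-free* if no three of its entries form a member of $H$.

A *packing* of $H$ for a measure $\lambda$ is a symmetric Borel function $f:\Omega^3\to[0,1]$ that vanishes outside $H$ and satisfies
$$\int f(p,q,z)\,d\lambda(z)\le1\quad\text{for all }p,q,\qquad \iint f(p,q,z)\,d\lambda(q)\,d\lambda(z)\le1\quad\text{for all }p.$$
Its *value* is $\int f\,d\lambda^3$. We call $\lambda$ *$\gamma$-rich* for $H$ if it has a packing of value at least $\gamma|\lambda|$. Restricting packings to $U_i^3$ and adding them gives the following rule.

**Gluing rule.** If disjoint sets $U_1,\dots,U_t$ carry at least half the mass of $\lambda$, and every $\lambda|_{U_i}$ is $\gamma$-rich, then $\lambda$ is $\gamma/2$-rich.

The next lemma plays the role that hypergraph containers play in [3, 7, 10]. Its proof uses the known device of conditioning on a few coordinates to make the others nearly independent, as in Kozma and Samotij [8].

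**Lemma 3.** *Fix $A\ge1$ and put $B=2A+8$. Let $\mu$ be a probability measure, $H$ a triple system, and $Z\ge1$. Suppose that every measure $\lambda\le n\mu$ with $|\lambda|\ge Z$ is $L^{-A}$-rich for $H$. If $ZL^B\le s\le n$, then $s$ independent samples from $\mu$ are $H$-free with probability at most $(s/(6n))^s$.*

*Proof.* Suppose not, and put $\Lambda=\log(6n/s)\in[1,2L]$. Let $(X_1,\dots,X_s)$ be the sample conditioned on being $H$-free. It is exchangeable, and its relative entropy with respect to $\mu^s$ is at most $s\Lambda$.

Let $\nu_j$ be the conditional law of $X_{j+1}$ given $X_1,\dots,X_j$. Put $\delta_j=\mathbb E\,\mathrm{KL}(\nu_j\|\mu)$, where $\mathrm{KL}$ denotes relative entropy. The chain rule gives $\sum_{j<s}\delta_j\le s\Lambda$. Convexity and exchangeability show that $\delta_j$ is nondecreasing. Hence
$$0\le\delta_j\le\frac{\Lambda}{1-1/L}\le\Lambda+3\qquad\text{for }j\le s/L.$$

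Put $k=\lfloor s/L^{B-2}\rfloor\ge ZL^2/2$. By pigeonhole there is $j$ with $j+k\le s/L$ and $\delta_{j+k}-\delta_j=O(L^{4-B})$. Let $\pi$ be the conditional law of $(X_{j+1},\dots,X_{j+k})$ given $X_1,\dots,X_j$. All its marginals equal $\nu=\nu_j$, so
$$\mathbb E\,\mathrm{KL}(\pi\|\nu^k)=\sum_{i=0}^{k-1}(\delta_{j+i}-\delta_j)=O(kL^{4-B}).$$

By Markov's inequality, $\mathrm{KL}(\nu\|\mu)\le\Lambda+4$ with probability at least $1/(3L)$. Also, $\mathrm{KL}(\pi\|\nu^k)$ exceeds $4L$ times its mean with probability at most $1/(4L)$. So we can fix $X_1,\dots,X_j$ such that
$$\mathrm{KL}(\nu\|\mu)\le\Lambda+4,\qquad \mathrm{KL}(\pi\|\nu^k)=O(kL^{5-B}),$$
and $\pi$ is supported on $H$-free tuples. It follows that
$$\nu^k(H\text{-free tuples})\ge e^{-\mathrm{KL}(\pi\|\nu^k)}\ge\exp\big(-O(kL^{-2A-3})\big).\tag{3}$$

Let $g=d\nu/d\mu$. Then $\int\log^+g\,d\nu\le\mathrm{KL}(\nu\|\mu)+1\le\Lambda+5$. Thus $U=\{g\le e^{\Lambda+6}\}$ has $\nu(U)\ge1/(3L)$. The measure $\lambda=k\nu|_U$ satisfies
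$$\lambda\le6e^6L^{2-B}n\mu\le n\mu,\qquad |\lambda|\ge k/(3L)\ge Z.$$
It therefore has a packing $f$, which we may take to be supported on $U^3$, of value $v\ge kL^{-A-1}/3$.

Take independent samples $Y_1,\dots,Y_k$ from $\nu$. Given these, mark each triple of indices $\{i_1,i_2,i_3\}$ independently with probability $f(Y_{i_1},Y_{i_2},Y_{i_3})/9$. The expected number of marked triples is at least $cv$.

Condition on a given triple being marked and on its three samples. By the packing inequalities, the expected number of other marked triples meeting it is at most $(3+3/2)/9=1/2$. So with probability at least $1/2$ it meets none.

Let $M$ be the maximum number of disjoint index triples whose samples form members of $H$. We have shown that $\mathbb EM\ge cv$. Changing one $Y_i$ changes $M$ by at most one. The bounded differences inequality [9] gives
$$\mathbb P(M=0)\le\exp\big(-2(\mathbb EM)^2/k\big)\le\exp(-ckL^{-2A-2}),$$
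contradicting (3). ∎

Whether three lines bound a cell depends on the other lines, so we must let $H$ depend on those lines.

**Corollary 4.** *Suppose that each finite set $E$ in some class of "good" sets is assigned a triple system $H_E$ satisfying the hypothesis of Lemma 3, with the same $\mu,A,Z$. Let $s=\lceil ZL^B\rceil\le n$, and let $\mathcal A$ consist of $n$ independent samples from $\mu$. With probability $1-o(1)$, every $s$-element set $S\subset\mathcal A$ with good complement contains a member of $H_{\mathcal A\setminus S}$.*

*Proof.* Fix the indices of $S$, condition on the other samples, and apply Lemma 3. A union bound shows that the failure probability is at most $\binom ns(s/(6n))^s\le(e/6)^s$. ∎

Crossings by lines of $S$ itself are harmless.

**Observation 5.** *Let $S$ be a subset of a simple line arrangement $\mathcal A$. If three lines of $S$ form a triangle met by no line of $\mathcal A\setminus S$, then this triangle contains a triangular cell of $\mathcal A$ with all three sides in $S$.*

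Indeed, a line crossing a triangle cuts off a smaller triangle, and we repeat until no line crosses.

## 3. Finding uncrossed triangles

**Lemma 6.** *Let $0<\sigma,\kappa<1$ and $N\ge1$, and suppose that $w=\sigma\kappa/N\ge n^{-3}$. Let $\nu$ be a probability measure on $\Omega$ such that:*

*(i) $\nu\{z:|z(x)-y|\le n^{-5}\}<n^{-3}$ for all $y$ and all $|x|\le1/\kappa$;*

*(ii) $\nu\{z:|a_z-a_p|<\kappa,\ |z-p|\le t\}\le\sigma t$ for all $p\in\Omega$ and $t>0$.*

*Let $E$ be any set of at most $N$ nonvertical lines. Let $I\subseteq\mathbb R$ be an interval with*
$$\rho:=\nu^2\{(p,q):x(p,q)\in I\}\ge\sigma L^4.$$
*Let $H$ consist of the triples forming a triangle that meets no line of $E$, avoids the strip $|x|<n^{-5}$, and has all its abscissae within $1/N$ of $I$.*

*Then $m\nu$ is $(c\rho/L)$-rich for $H$ whenever $m\ge\max(w^{-1/2},1/\kappa)$.*

*Proof.* We attach to most pairs $p,q$ a set of third lines passing close to their crossing.

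**Step 1: widths.** By (ii) with $t=2$, the pairs with $|a_p-a_q|<\kappa$ have measure at most $2\sigma$. Discard them.

For any other pair, let $T_\tau(p,q)$ be the set of lines of $\Omega$ passing within vertical distance $\tau$ of $p\cap q$. The *width* of the pair is the least $\tau=2^jn^{-5}$, with $j\ge0$ an integer, for which $\nu(T_\tau(p,q))\ge w$. By (i) and (2) we have $j\ge1$, so
$$\nu(T_{\tau/2}(p,q))<w.$$
Every line of $\Omega$ passes within vertical distance $1+1/\kappa\le2n^3$ of $p\cap q$. Hence there are $O(L)$ possible widths.

For a fixed line $p$, width $\tau$, number $u>0$ and interval $J$, we claim that
$$\nu\{q:\ (p,q)\text{ has width }\tau,\ |a_q-a_p|\le u,\ x(p,q)\in J\}\le w\Big(1+\frac{2u|J|}{\tau}\Big).\tag{4}$$
To see this, cover $J$ by intervals of length $\tau/(2u)$. If two of the lines counted, $q$ and $q'$, cross $p$ over the same interval, then $q'\in T_{\tau/2}(p,q)$. So each interval contributes mass less than $w$, which proves (4).

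Put $J_1=[-2,2]$ and $J_D=\{x:D<|x|\le2D\}$ for $D=2,4,8,\dots$. By (2), only $O(L)$ of these ranges are relevant, and $x(p,q)\in J_D$ implies $|a_p-a_q|\le1/D$.

**Step 2: discarding bad pairs.** We discard three further kinds of pairs. Below, $\tau$ is the width of the pair.

*(a) Pairs with $\tau>\kappa/N$.* Fix $p,\tau,D$. By (4) with $u=1/D$, the corresponding lines $q$ have mass $O(w(1+1/\tau))=O(\sigma)$. The total loss is $O(\sigma L^2)$.

*(b) Pairs for which $x(p,q)$ is within $2\tau/\kappa$ of $0$, or of $x(p,e)$ or $x(q,e)$ for some $e\in E$.* By symmetry and (4) with $u=1$, the loss for each width is $O(Nw/\kappa)=O(\sigma)$. The total loss is $O(\sigma L)$. We also discard the null set of pairs with a member in $E$.

*(c) Pairs for which the lines $z\in T_\tau(p,q)$ with $|a_z-a_p|<\kappa$ have mass at least $w/4$, or the same holds with $q$ in place of $p$.* By symmetry we consider the first alternative. Fix $p$, $D$ and $\tau\le\kappa/N$. Partition $J_D$ into $O(1/\tau)$ intervals, called blocks, of length between $\tau D/4$ and $\tau D/2$. By (4), each block accounts for lines $q$ of mass at most $2w$.

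Say that $z$ *visits* a block if $|z(x)-p(x)|\le\tau$ somewhere in that block. Put $u=|a_z-a_p|$. If $z$ visits some block, then
$$Du\le2,\qquad |b_z-b_p|\le\tau+2Du.$$
The inequality $|z(x)-p(x)|\le\tau$ holds on an interval of length $2\tau/u$. So the number of blocks visited by $z$ is
$$O\Big(\min\Big\{\frac1\tau,\ 1+\frac1{Du}\Big\}\Big)=O\Big(\frac1{\tau+Du}\Big)=O\Big(\frac1{\tau+|z-p|}\Big).$$
By (ii) and a dyadic decomposition of distances,
$$\int_{|a_z-a_p|<\kappa}\frac{d\nu(z)}{\tau+|z-p|}=O(\sigma L).$$
Thus only $O(\sigma L/w)$ blocks are visited by mass at least $w/4$ of lines with $|a_z-a_p|<\kappa$. These blocks account for lines $q$ of mass $O(\sigma L)$. Summing over $\tau$ and $D$, the total loss is $O(\sigma L^3)$.

**Step 3: the triangles.** Let $P$ be the set of remaining pairs with $x(p,q)\in I$. It is symmetric, and
$$\nu^2(P)\ge\rho-O(\sigma L^3)\ge\rho/2.$$
For $(p,q)\in P$ of width $\tau$, let $G(p,q)$ consist of the lines of $T_\tau(p,q)$ that avoid $p\cap q$ and whose slopes differ from both $a_p$ and $a_q$ by at least $\kappa$. By (c), $\nu(G(p,q))\ge w/2$.

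Every $z\in G(p,q)$ satisfies
$$|x(p,z)-x(p,q)|\le\frac{\tau}{|a_p-a_z|}\le\frac\tau\kappa\le\frac1N,\tag{5}$$
and likewise with $p$ and $q$ exchanged. By (b), the triangle formed by $p,q,z$ avoids the strip $|x|<n^{-5}$, and no line of $E$ meets its sides on $p$ and $q$. A line meeting a triangle meets at least two of its closed sides. Hence $(p,q,z)\in H$.

**Step 4: the packing.** Define $h(p,q,z)=1/\nu(G(p,q))$ if $(p,q)\in P$ and $z\in G(p,q)$, and $h=0$ otherwise. Then $h$ is symmetric in $p,q$, and
$$h\le2/w,\qquad\int h\,d\nu(z)\le1,\qquad\int h\,d\nu^3\ge\rho/2.$$

Fix $p,z$. By (5) and (4) with $u=1$, the lines $q$ of a given width with $h\neq0$ have mass $O(w/\kappa)$. Hence $\int h\,d\nu(q)=O(L/\kappa)$.

Now fix only $z$. For every pair, either $|a_p-a_q|\le2|a_p-a_z|$ or the same holds with $p$ and $q$ exchanged. In the first case fix $p$ and the width $\tau$. Apply (4) with $u=2|a_p-a_z|$ and with the interval of length $2\tau/|a_p-a_z|$ given by (5). The possible lines $q$ have mass at most $9w$. Hence $\iint h\,d\nu(p)\,d\nu(q)=O(L)$.

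So integrating $h$ over any one variable gives $O(L/\kappa)$, and integrating over any two gives $O(L)$. Let $f$ be the sum of $h$ over the six orders of its arguments, multiplied by $c/(Lm^2)$ for a small constant $c$. Since $m^2w\ge1$ and $m\kappa\ge1$, the function $f$ is a packing for $m\nu$. Its value is at least $3c\rho m/L$. ∎

## 4. Pseudolines: proof of Theorem 1

Let $\mu$ be Lebesgue measure on $\Omega$, and let $\mathcal A$ consist of $n$ independent samples from $\mu$. Put $K=\lfloor\log_2n\rfloor$, and define disjoint *windows*
$$W_j=\big(j/K,\ (j+1)/K\big),\qquad 0\le j<K.$$
A *$j$-class* is the set of all lines with slope in a given dyadic interval $[i2^{-j},(i+1)2^{-j})$.

A *local triangle* is, for some $j$, a triangular cell of the arrangement formed by the lines of $\mathcal A$ in one $j$-class, contained in the strip $W_j\times\mathbb R$. Lines from other classes may cross it.

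### 4.1 Every large subset contains a local triangle

**Proposition 7.** *With probability $1-o(1)$, every set of $s$ lines of $\mathcal A$ contains the three sides of a local triangle, for some integer $s\le n^{1/2+\varepsilon}L^{O(1)}$.*

*Proof.* Call $E\subset\Omega$ good if it has at most $2nr^2$ elements in every dyadic square of side $r\ge n^{-1/2}L$. By Chernoff's bound, with probability $1-o(1)$ the set $\mathcal A$ is good, and then so are all its subsets.

Let $H_E$ consist of the triples that, for some $j$, lie in one $j$-class and form a triangle in $W_j\times\mathbb R$ met by no line of $E$ from that class. We prove the following, for a constant $A=A(\varepsilon)$.

> **Claim.** If $E$ is good, $\lambda\le n\mu$ and $|\lambda|\ge n^{1/2+\varepsilon}$, then there is a dyadic square $Q$ of side at least $n^{-1/2}L$ such that $\lambda|_Q$ is nonzero and $2L^{-A}$-rich for $H_E$.

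The claim implies the proposition. If $|\lambda|\ge Z=2n^{1/2+\varepsilon}$, apply it repeatedly, each time removing the mass in $Q$, until at least half the original mass is gone. The process ends because there are finitely many eligible squares and none is used twice. By the gluing rule, $\lambda$ is $L^{-A}$-rich. Now apply Corollary 4, and then Observation 5 within the relevant class.

*Choosing the square.* Take a dyadic square $Q$, of side $r=2^{-j}$, that maximizes $\lambda(Q)/r^{1+\varepsilon}$. This is the standard way of obtaining a Frostman condition, used in a similar spirit in work on Heilbronn's problem [5]. The maximum exists because the ratio is at most $nr^{1-\varepsilon}$. With $m=\lambda(Q)$, comparison with the whole square gives
$$n^{1/2+\varepsilon}r^{1+\varepsilon}\le m\le nr^2.$$
Therefore
$$r\ge n^{-1/2+\varepsilon/2},\qquad m\ge n^{\varepsilon/2}\sqrt{nr^2}.\tag{6}$$
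In particular $j<K$.

All lines of $Q$ lie in one $j$-class. If another line of this class meets a line of $Q$ at an abscissa in $[0,1]$, their intercepts differ by less than $r$. So only the lines of $E$ in $Q$ and its two vertical neighbors matter. There are at most $N=6nr^2$ of them.

Rescale $Q$ to $\Omega$. If $(a_0,b_0)$ is the lower left corner of $Q$, this rescaling is induced by the affine map
$$(x,y)\mapsto\big(x,(y-a_0x-b_0)/r\big)$$
of the plane, which preserves abscissae. Let $\nu$ be the image of $\lambda|_Q/m$. Its density is at most $n$, which gives condition (i) of Lemma 6. By maximality of $Q$,
$$\nu(F)=O(t^{1+\varepsilon})\quad\text{for every Borel set $F$ of diameter at most }t.\tag{7}$$

*Many pairs cross in the window.* Let $I$ be the middle third of $W_j$, let $x_0$ be its midpoint, and put $\eta=L^{-3/\varepsilon}$. The heights $p(x_0)$ lie in $[0,2]$. Partitioning this range into intervals of length at most $\eta$ and applying Cauchy–Schwarz gives
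$$\nu^2\{(p,q):|p(x_0)-q(x_0)|\le\eta\}\ge\eta/3.$$
Such a pair crosses over $I$ if $|a_p-a_q|>6K\eta$. Otherwise $|p-q|=O(L\eta)$, and by (7) those pairs have measure $O((L\eta)^{1+\varepsilon})=O(\eta/L)$. Thus $\rho\ge\eta/4$.

*Applying Lemma 6.* Put $\sigma=\eta L^{-5}$ and $\kappa=(\sigma/L)^{1/\varepsilon}$, so that $\rho\ge\sigma L^4$. The set in condition (ii) has diameter at most $2t$, and for $t>\kappa$ it is covered by $O(t/\kappa)$ squares of side $\kappa$. In either case (7) bounds its mass by $O(t\kappa^\varepsilon)\le\sigma t$.

Both $1/\sigma$ and $1/\kappa$ are fixed powers of $L$. Hence $w\ge n^{-3}$, and (6) gives $m\ge\max(w^{-1/2},1/\kappa)$. Finally, $1/N\le n^{-\varepsilon}$, so the triangles supplied by Lemma 6 lie in $W_j\times\mathbb R$. Thus $\lambda|_Q$ is $(c\eta/L)$-rich for $H_E$, which proves the claim. ∎

### 4.2 Choosing compatible triangles

Fix a simple arrangement $\mathcal A$ as in Proposition 7, and put $s'=\lceil sL\rceil\le n^{1/2+2\varepsilon}$.

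Suppose that a set of $s'$ lines spans $M$ local triangles. Keep each line with probability $2s/s'\le2/L$, and delete one line from every surviving local triangle. Fewer than $s$ lines remain. Taking expectations gives $2s-8M/L^3<s$, and so
$$M\ge s'L^2/16.\tag{8}$$

Say that two local triangles *conflict* if they intersect and come from the same $j$ and the same $j$-class. They are then cells of one simple arrangement sharing a vertex. Hence each local triangle conflicts with at most nine others.

Mark each local triangle independently with probability $1/2$. *Choose* it if it is marked and none of the triangles conflicting with it is marked. Each is chosen with probability at least $2^{-10}$.

Among any $M$ local triangles, at least $M/91$ are at pairwise distance at least three in the conflict graph, and these are chosen independently. By (8), a given set of $s'$ lines spans no chosen triangle with probability at most $\exp(-cs'L^2)=o(n^{-s'})$. We may therefore fix the marks so that **every $s'$ lines span a chosen triangle**. By construction, no two chosen triangles conflict.

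### 4.3 Collapsing the triangles

Give each chosen triangle a small convex neighborhood inside its strip $W_j\times\mathbb R$ that meets no further line of $\mathcal A$ from its class. For each $j$ and each $j$-class, take these neighborhoods pairwise disjoint.

Let $v_1,v_2,v_3$ be the vertices of a chosen triangle from left to right, and let $\ell$ be the line through $v_1$ and $v_3$. Inside the neighborhood, take $v_1'\in\ell$ just left of $v_1$ and $v_3'\in\ell$ just right of $v_3$. Replace the segment $v_1'v_3'$ of $\ell$ by the path $v_1'v_2v_3'$.

The new path crosses each of the other two lines of the triangle exactly once, at $v_2$. Each of its two slopes is a convex combination of slopes of sides of the triangle. So both slopes remain in the dyadic interval of the class.

Do this for every chosen triangle. The result is a family of $n$ graphs of piecewise linear functions, which agree with the original lines outside the open windows. Consider two of them over a window $W_j$.

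- If they come from different $j$-classes, their slopes over $W_j$ lie in disjoint intervals. Their difference is therefore strictly monotone there. Its values at the endpoints of $W_j$ are unchanged, so its number of zeros in $W_j$ is unchanged.
- If they come from the same $j$-class, all modifications over $W_j$ take place in disjoint neighborhoods. Each modification preserves the number of common points of every pair in that class.

Thus any two of the curves meet exactly once. They cross there, because their orders at $-\infty$ and $+\infty$ are opposite. We have an arrangement of pseudolines in which each chosen triangle has become a triple point.

It remains to exclude points of higher multiplicity. Distinct chosen triangles have distinct middle vertices $v_2$. The directions of the new segments through these vertices can be varied independently in small intervals, and we choose them generically. Then three of the supporting lines, old or new, are concurrent only at a middle vertex. Only three of our curves pass through such a vertex.

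So no four pseudolines are concurrent, and any $s'\le n^{1/2+2\varepsilon}$ of them include three concurrent ones. ∎

## 5. Straight lines: proof of Theorem 2

We sample from a measure supported on thin vertical rectangles in $\Omega$, called needles. Each needle carries a smaller copy of the construction. Mass spread over many needles is handled by Lemma 6, and mass concentrated on few needles is handled by induction.

### 5.1 The measure

Fix an integer $d$ with $(1-\beta)^d\le\varepsilon$. Put $N_0=n$, and for $0\le i<d$ define
$$X_i=\lceil N_i^{1-\beta}\rceil,\qquad R_i=\lceil N_i^{2\beta-1}\rceil,\qquad N_{i+1}=\frac{N_i}{X_iR_i}.$$
Then $N_i^{1-\beta}/4\le N_{i+1}\le N_i^{1-\beta}$. So $n^c\le N_d\le n^\varepsilon$ and $2\le R_i\le X_i\le n$. Since $1-\beta^2=\beta$, we also have
$$X_iN_{i+1}^\beta\le2N_i^\beta.\tag{9}$$

Let $\mu_d$ be Lebesgue measure on $\Omega$. For $i<d$ and integers $0\le k<X_i$, $0\le l<R_i$, define $\Phi^i_{k,l}:\Omega\to\Omega$ by
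$$\Phi^i_{k,l}(a,b)=\Big(\frac k{X_i}+l\,n^{-7}+n^{-20}a,\ \frac{l+b}{R_i}\Big).$$
Let $\mu_i$ be the average of the images of $\mu_{i+1}$ under these $X_iR_i$ maps. It is absolutely continuous.

The disjoint sets $\Phi^i_{k,l}(\Omega)$ are the *needles* of $\mu_i$. The needles with a given $k$ form a *column*. The following facts are immediate, the last by induction.

- Slopes within one column differ by at most $2n^{-6}$.
- Slopes in different needles differ by at least $n^{-7}/2$.
- Under $\mu_i$, each column has mass $1/X_i$, and conditional on the column the intercept is uniform in $[0,1)$.

Call a finite set $E\subset\Omega$ *$d$-good* if $|E|\le2N_d$. For $i<d$, call it *$i$-good* if $|E|\le2N_i$, it lies in the union of the needles of $\mu_i$, and its preimage under every $\Phi^i_{k,l}$ is $(i+1)$-good.

Let $\mathcal A$ consist of $n$ independent samples from $\mu_0$. Each iterated needle at depth $i$ receives $N_i\ge n^c$ lines in expectation, and there are $O(n)$ iterated needles in all. By Chernoff's bound, with probability $1-o(1)$ the set $\mathcal A$ and all its subsets are $0$-good.

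Let $H_E$ now consist of the triples forming a triangle that meets neither a line of $E$ nor the strip $|x|<n^{-5}$.

**Lemma 8.** *If $i<d$, $E$ is $i$-good and $\Phi=\Phi^i_{k,l}$, then $\Phi$ maps $H_{\Phi^{-1}(E)}$ into $H_E$.*

*Proof.* The map $\Phi$ on lines is induced by the invertible affine map $(x',y')\mapsto(x,y)$ of the plane given by
$$x=\frac{n^{20}x'}{R_i},\qquad y=\Big(\frac k{X_i}+l\,n^{-7}\Big)x+\frac{l+y'}{R_i}.$$
So the image of a triangle from $H_{\Phi^{-1}(E)}$ meets no line of $E$ from the same needle, and it lies in the region $|x|\ge n^{14}$. By (2), lines from different needles cross at $|x|\le2n^7$. Hence no line from another needle meets a side of the triangle. ∎

### 5.2 Richness

Put $Z_i=n^\varepsilon N_i^\beta L^{7(d-i)}$.

**Proposition 9.** *For $0\le i\le d$ there is a constant $c_i>0$ with the following property. If $E$ is $i$-good, $\lambda\le N_i\mu_i$ and $|\lambda|\ge Z_i$, then $\lambda$ is $(c_i/L)$-rich for $H_E$.*

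*Proof.* We use downward induction on $i$. For $i=d$ the statement is vacuous, because $|\lambda|\le N_d<Z_d$.

Let $i<d$, and write $X=X_i$ and $R=R_i$. Call a needle *heavy* if its $\lambda$-mass is at least $|\lambda|/(XL^6)$, and *light* otherwise.

*Case 1: the heavy needles carry at least half the mass.* Pull back the restriction of $\lambda$ to a heavy needle by the corresponding map $\Phi$. The resulting measure is at most $N_{i+1}\mu_{i+1}$. By (9), its mass is at least
$$\frac{Z_i}{XL^6}\ge\frac L2\,Z_{i+1}\ge Z_{i+1}.$$
By induction and Lemma 8, the restriction of $\lambda$ to that needle is $(c_{i+1}/L)$-rich for $H_E$. The gluing rule finishes this case.

*Case 2: the light needles carry mass $m\ge|\lambda|/2$.* Write the restriction of $\lambda$ to the light needles as $m\nu$. Since $m\ge N_i^\beta L^6$, we have
$$\nu(\text{any needle})\le\frac2{XL^6},\qquad \nu\le\frac{N_i}m\,\mu_i\le\frac X{L^6}\,\mu_i.\tag{10}$$

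We apply Lemma 6 with
$$N=2N_i,\qquad\kappa=1/R,\qquad\sigma=L^{-5},\qquad I=\mathbb R.$$
Here $\rho=1$ and $1/\kappa\le m$. Moreover,
$$1/w=2N_iRL^5\le4N_i^{2\beta}L^5\le\min(m^2,n^3).$$

To check (i), fix $y$ and $|x|\le R$. Within one column, $a_zx$ varies by at most $2n^{-5}$. So the condition $|z(x)-y|\le n^{-5}$ confines the intercept to an interval of length at most $6n^{-5}$. By (10), the total $\nu$-mass of these lines is at most $6Xn^{-5}<n^{-3}$.

To check (ii), let $F=\{z:|a_z-a_p|<1/R,\ |z-p|\le t\}$.

- If $t\le1/(4X)$, then $F$ meets at most one column. Thus $\mu_i(F)\le2t/X$, and (10) gives $\nu(F)\le2t/L^6$.
- If $t>1/(4X)$, then, since $R\le X$, the set $F$ meets $O(X\min(t,1/R))$ columns and $O(tR+1)$ needles in each. That is $O(tX)$ needles in all, and (10) gives $\nu(F)=O(t/L^6)$.

In both cases $\nu(F)\le\sigma t$. Lemma 6 shows that $m\nu$ is $(c/L)$-rich for $H_E$. The gluing rule gives the conclusion for $\lambda$. ∎

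### 5.3 Conclusion

Apply Corollary 4 with $\mu=\mu_0$, $A=2$, $Z=Z_0$, and the $0$-good sets. Its hypothesis is Proposition 9 for $i=0$, and the resulting size is
$$s=\lceil Z_0L^{12}\rceil\le n^{\beta+2\varepsilon}.$$
With probability $1-o(1)$, the arrangement $\mathcal A$ is simple, and every $s$-element subset $S$ contains three lines whose triangle meets no line of $\mathcal A\setminus S$. By Observation 5, every such $S$ contains the three sides of a triangular cell of $\mathcal A$. This proves Theorem 2. ∎

## References

1. E. Ackerman, J. Pach, R. Pinchasi, R. Radoičić and G. Tóth, *A note on coloring line arrangements*, Electron. J. Combin. 21(2) (2014).
2. Y. Alves Radtke, B. Keszegh and R. Lauff, *On triangles in colored pseudoline arrangements*, arXiv:2601.20574.
3. J. Balogh and J. Solymosi, *On the number of points in general position in the plane*, Discrete Analysis 2018:16.
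4. P. Bose, J. Cardinal, S. Collette, F. Hurtado, M. Korman, S. Langerman and P. Taslakian, *Coloring and guarding arrangements*, arXiv:1205.5162.
5. A. Cohen, C. Pohoata and D. Zakharov, *A new upper bound for the Heilbronn triangle problem*, arXiv:2305.18253.
6. Z. Füredi, *Maximal independent subsets in Steiner systems and in planar sets*, SIAM J. Discrete Math. 4 (1991), 196–199.
7. C. Keller, *Improved lower bound on the Hadwiger–Debrunner numbers*, arXiv:2611.29166.
8. G. Kozma and W. Samotij, *Lower tails via relative entropy*, Ann. Probab. 51 (2023), 665–698.
9. C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics 1989, Cambridge University Press, 148–188.
10. O. Roche-Newton, *A general-position problem for planar line arrangements*, arXiv:2607.25742.
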